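# Existence and Nonexistence of Spike Ground States for the Supercritical Fractional Gierer–Meinhardt System

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the inhibitor in the one-dimensional fractional Gierer–Meinhardt system has order $s_2<1/2$, the profile of a spike is governed by a strongly coupled core problem on the line. Ground states of this problem were previously constructed for activator order $s_1=1/2$ and $s_2$ within an unspecified distance of $1/2$. We prove that a monotone ground state exists whenever $1/2\le s_1<1$ and $2/5\le s_2<1/2$, and in an explicit range of $s_2$ for every $1/4<s_1<1/2$. It is joined to the zero solution by a global branch of monotone core solutions. We also prove that no monotone ground state exists when $s_2\le 1/20$, so the result cannot extend to the whole supercritical regime. Finally, we construct symmetric $N$-spike equilibria of the periodic system. The proofs combine degree theory with integral inequalities for the level sets of the activator.

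**Keywords:** Gierer–Meinhardt system, fractional Laplacian, ground states, Leray–Schauder degree, singular perturbation.

## 1. Introduction

Turing [16] observed that reacting substances which diffuse at different rates can organize into spatial patterns. In the activator–inhibitor model of Gierer and Meinhardt [5], a slowly diffusing activator concentrates into spikes, for which there is now an extensive theory [17]. If the two substances move by Lévy flights, the Laplacians are replaced by fractional Laplacians. The periodic equilibria in one dimension then satisfy

$$\varepsilon^{2s_1}(-\Delta)^{s_1}u+u=\frac{u^2}{v},\qquad D(-\Delta)^{s_2}v+v=u^2,\qquad u,v\ \text{ of period }2.\tag{1.1}$$

The analysis depends mainly on the order $s_2$. Nec [13] considered a classical inhibitor. Wei and Yang [18] constructed multi-bump solutions on the line for $s_1=s_2\in[1/2,1)$. Periodic spikes were obtained for $s_2>1/2$ in [8] and for $s_1=s_2=1/2$ in [12]. In these works the inhibitor is constant across a spike to leading order. The profile is therefore the positive even solution of

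$$(-\Delta)^{s_1}w+w=w^2,\qquad w\in H^{s_1}(\mathbb R).\tag{1.2}$$

Throughout this paper we work in the supercritical regime $1/4<s_1<1$, $0<s_2<1/2$, studied by Gomez, De Medeiros, Wei and Yang [6]. Here, as in the classical three-dimensional system [7], the inhibitor varies on the scale of the spike. The profile solves the *core problem*

$$(-\Delta)^{s_1}U+U=\frac{U^2}{V},\qquad V(x)=\mu+\mathfrak a\int_{\mathbb R}\frac{U(y)^2}{|x-y|^{1-2s_2}}\,dy,\tag{1.3}$$

where $\mathfrak a=\pi^{-1}\Gamma(1-2s_2)\sin(\pi s_2)$. Thus $(-\Delta)^{s_2}V=U^2$ and $V\to\mu$ at infinity.

We call a solution of (1.3) a *spike* if $\mu\ge0$ and $U$ is continuous, positive, even, nonincreasing on $[0,\infty)$ and $O(|x|^{-1})$. Its *strength* is $S=\mathfrak a\int U^2$. A spike is a *ground state* if $\mu=0$. It is *strict* if $U''(0)<0$ and $U'<0$ on $(0,\infty)$.

Theorem 1.1 of [6] constructs a decaying solution with $\mu=0$ by perturbing $w$, for $s_1=1/2$ and $s_2$ sufficiently close to $1/2$. For other orders, [6] follows a branch numerically from $S=0$ to a ground state and leaves its rigorous justification open. Our first result gives this branch in an explicit range.

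**Theorem 1.1.** *Suppose that*

$$\frac12-\frac1{10}\min\{1,4s_1^2\}\le s_2<\frac12.\tag{1.4}$$

*Then (1.3) has a ground state spike. Moreover:*

1. *There is a compact connected set of triples $(U,S,\mu)\in L^\infty(\mathbb R)\times\mathbb R^2$, consisting of $(0,0,0)$ and of spikes, which contains a ground state. On it $\mu/S$ takes every value in $[0,\infty)$.*
2. *Every spike is smooth and strict. As $|x|\to\infty$, $|x|^{1+2s_1}U$ has a positive limit and $V-\mu\sim S|x|^{2s_2-1}$.*
3. *Let $\tau=(\mathfrak a\int w^2)^{-1}$. As $s_2\to1/2$ with $s_1$ fixed, all ground state spikes satisfy $\tau^{-1}U\to w$ uniformly and $\tau^{-1}V\to1$ locally uniformly.*

Some lower bound on $s_2$ is necessary.

**Theorem 1.2.** *If $s_2\le1/20$, then (1.3) has no ground state spike. If $s_2\le1/6$, it has none for which $U/V$ is nonincreasing on $[0,\infty)$.*

The last result justifies the symmetric $N$-spike equilibria obtained formally in [6]. Under (1.4) it covers both $D=O(1)$ and $D=D_0\varepsilon^{2s_2-1}$ for every $D_0>0$. For large $D_0$ it covers all supercritical orders, including the values $s_2=1/4,1/6,\dots$ that were set aside in [6].

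**Theorem 1.3.** *Fix $N\ge1$. Let $D=D(\varepsilon)$ be bounded away from zero, with $ND\varepsilon^{1-2s_2}/(2\mathfrak a)\to\kappa\in[0,\infty)$ as $\varepsilon\to0$. Assume either (1.4), or that $\kappa$ is sufficiently large depending on $s_1,s_2$. Then for small $\varepsilon$, (1.1) has a positive even solution $(u_\varepsilon,v_\varepsilon)$ of period $2/N$. There are spikes $(U_\varepsilon,V_\varepsilon)$ with $\mu=\kappa S$ such that*

$$D^{-1}\varepsilon^{2s_2}u_\varepsilon(\varepsilon y)-U_\varepsilon(y)\to0,\qquad D^{-1}\varepsilon^{2s_2}v_\varepsilon(\varepsilon y)-V_\varepsilon(y)\to0.$$

*The first limit is uniform for $|y|\le1/(N\varepsilon)$, and the second is locally uniform.*

We continue solutions by Leray–Schauder degree [11] while preserving a nodal property, in the manner of Rabinowitz [14]. The difficulty is that $1/V$ increases away from the origin, so the maximum principle does not preserve the monotonicity of $U$. Instead we cut $U$ at the level of a supposed critical point. Two integral balances show that the pieces must interact strongly, while the vanishing of $U'$ shows that they interact weakly. Under (1.4) these bounds are incompatible. The balances are weighted versions of the familiar Hamiltonian and Pohozaev identities; compare [2], and the equal-area condition for mesa patterns in [9].

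In §2 we set up a fixed point problem and prove a priori bounds. In §3 we show that spikes are strict under (1.4). Theorems 1.1 and 1.3 are proved in §4 and Theorem 1.2 in §5. Open questions are discussed in §6, and Appendix A collects the facts we need about Green's functions.

## 2. Spike Solutions of the Core Problem

### 2.1. Preliminaries

We write

$$\alpha=2s_1,\quad\beta=2s_2,\quad\gamma=1-\beta,\quad a=\min\{\alpha,1\},\quad A=(-\Delta)^{s_1},\quad\langle x\rangle=1+|x|.$$

Condition (1.4) then reads $\gamma\le a^2/5$. Let $G$ be the kernel of $(A+1)^{-1}$.

We use the following result of Fall and Weth [3, Theorem 1.3], which builds on [1, 4]. *For $1/6<s_1<1$, equation (1.2) has exactly one positive even solution $w$, and $A+1-2w$ has trivial kernel among even functions in $H^{s_1}(\mathbb R)$.* This solution is decreasing on $[0,\infty)$ and $O(|x|^{-1-\alpha})$ [4].

Let $\mathcal X$ be the space of even continuous functions with $\|U\|=\sup\langle x\rangle|U(x)|<\infty$, and let

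$$\mathcal B_K=\Big\{U\in\mathcal X:\ \|U\|\le K,\ \int_{-1}^1U^2\ge K^{-1}\Big\}.$$

For $0\le\theta\le1$ and $U\neq0$ define

$$V_\theta[U](x)=\int_{\mathbb R}\big(1-\theta+\theta|x-y|^{-\gamma}\big)U(y)^2\,dy,\qquad \mathcal T_\theta U=G*\frac{U^2}{V_\theta[U]}.\tag{2.1}$$

On $\mathcal B_K$ we have $V_\theta[U]\ge K^{-1}\langle x\rangle^{-\gamma}$, so $U^2/V_\theta[U]\le K^3\langle x\rangle^{-1-\beta}$. By Lemma A.1 and the Arzelà–Ascoli theorem, $\mathcal T:[0,1]\times\mathcal B_K\to\mathcal X$ is continuous and compact.

Fixed points are positive. For $\theta>0$, multiplying a fixed point $U$ and $V=V_\theta[U]$ by $\theta/\mathfrak a$ gives a solution of (1.3) with

$$S=\frac{\theta^2}{\mathfrak a}\int U^2,\qquad\frac\mu S=\frac{1-\theta}{\theta}.\tag{2.2}$$

Every spike arises in this way. We always write $W=U/V$ and $F=U^2/V$.

**Lemma 2.1.** *Let $U\in\mathcal B_K$ be a fixed point of $\mathcal T_\theta$. Then $U$ and $V$ are smooth and $U''$ is bounded. Uniformly in $U$ and $\theta$, the function $U$ is bounded in $C^3_{\rm loc}$ and*

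$$x^{2+\alpha}U'(x)\to-g_0\int_{\mathbb R}U\quad\text{as }x\to+\infty,$$

*where $g_0>0$ depends only on $\alpha$.*

*Proof.* Since $W\le C\langle x\rangle^{-\beta}$, repeated use of Lemma A.1 in $U=G*(WU)$ gives $U\le C\langle x\rangle^{-1-\alpha}$. Hence $W\le C\langle x\rangle^{-\alpha-\beta}$.

Let $\delta_hf=f(\cdot+h)-f$. The map $(U,V)\mapsto U^2/V$ is Lipschitz on the cone $0<U\le CV$, and $\|\delta_hV\|_\infty\le C\|\delta_hU\|_\infty$. Therefore $\|\delta_hF\|_\infty\le C_0\|\delta_hU\|_\infty$. Split $G=G_1+G_2$ with $C_0\|G_1\|_1\le1/2$ and $G_2\in C_c^\infty$. Then

$$\|\delta_hU\|_\infty\le\tfrac12\|\delta_hU\|_\infty+C|h|,$$

so $U$ is Lipschitz. Since $V$ is locally as regular as $U^2$, interior Schauder estimates [15] give smoothness and the local bounds.

We now have $|V'|\le C\langle x\rangle^{-\gamma}$ and

$$U'=G*F',\qquad F'=2WU'-W^2V'.$$

Iterating Lemma A.1 gives $|U'|\le C\langle x\rangle^{-1-\alpha}$. Then $(U^2)'$ is odd and $O(\langle x\rangle^{-2-2\alpha})$, so $|V'|\le C\langle x\rangle^{-1-\gamma}$. A second iteration, using the odd case of Lemma A.1, gives $|F'|\le C\langle x\rangle^{-2-2\alpha-\beta}$. The stated limit follows because $\int yF'=-\int F=-\int U$.

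Finally, $W'$ is bounded, so $\|\delta_hF'\|_\infty\le C\|\delta_hU'\|_\infty+C|h|$. Splitting $G$ as before bounds $U''$. ∎

### 2.2. The Layer Representation

Let $U$ be a fixed point that is nonincreasing on $[0,\infty)$; we call it *monotone*. Put $T=U(0)$, $\nu=-U'$, and $r(t)=\sup\{x:U(x)>t\}$ for $0<t<T$. In integrals over $t$ and $t'$ we abbreviate $r=r(t)$ and $r'=r(t')$. Then

$$U=\int_0^T\mathbf 1_{(-r,r)}\,dt,\qquad U^2=\int_0^T\mathbf 1_{(-r,r)}\,2t\,dt,\qquad\int_0^Tf(r)\,dt=\int_0^\infty f\nu\,dx.$$

Up to positive constants, the fractional Laplacian and the Riesz potential of $\mathbf 1_{(-r,r)}$ at $x\ge0$ are

$$H(x,r)=(r+x)^{-\alpha}+\operatorname{sgn}(r-x)|r-x|^{-\alpha},$$

$$P(x,r)=\frac\beta2\int_{-r}^r|x-y|^{-\gamma}dy=\frac12\Big[(r+x)^\beta+\operatorname{sgn}(r-x)|r-x|^\beta\Big].$$

The function $P(\cdot,r)$ decreases, so $V$ is nonincreasing on $[0,\infty)$. Moreover

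$$P(0,r)=r^\beta,\qquad P(r,r)=2^{-\gamma}r^\beta,\qquad P(r,r')+P(r',r)=(r+r')^\beta,\tag{2.3}$$

$$\beta\,r\max\{x,r\}^{-\gamma}\le P(x,r)\le r\max\{x,r\}^{-\gamma}.\tag{2.4}$$

For $x\le r$, (2.4) follows from (2.3) and $2^{-\gamma}\ge\beta$. For $r\le x$, it follows from the convexity of $P(x,\cdot)$ on $[0,x]$.

Given a spike and a point $x_0>0$, we may multiply $x$, $U$ and $V$ by positive constants so that $x_0=1$, $U(1)=1$, and

$$\mathcal AU+\omega U=\frac{U^2}V,\qquad\mathcal AU(x)=c\ \mathrm{p.v.}\!\int_0^\infty H(x,y)\nu(y)\,dy,\qquad V(x)=\mu+\int_0^TP(x,r)\,2t\,dt.\tag{2.5}$$

Here $\mathcal A$ is a positive multiple of $A$, the constants $c,\omega$ are positive, and $\mu\ge0$ has been rescaled. We say that the spike is *normalized at* $x_0$.

We then split $U=Y+Z$ into an inner part $Y=(U-1)_+$ and an outer part $Z=\min\{U,1\}$. We also set

$$X=\mu+\int_0^1r^\beta\,2t\,dt\ge1,\qquad m=\int_1^Tr\,2t\,dt=\int_0^1(U^2-1)\,dx,\qquad\overline V=\int_0^1V(r)\,2t\,dt.\tag{2.6}$$

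Let $(f,J)$ be either $(Y,(0,1))$ or $(Z,(1,\infty))$, and let $\phi$ be bounded and Lipschitz on $J$. Then

$$\int_J\phi\,\nu\,\mathcal Af\,dx=\frac c2\iint_{J^2}\left[\frac{\phi(x)+\phi(y)}{(x+y)^\alpha}-\frac{(\phi(x)-\phi(y))\operatorname{sgn}(x-y)}{|x-y|^\alpha}\right]\nu(x)\nu(y)\,dx\,dy.\tag{2.7}$$

To see this, remove a strip around the diagonal, symmetrize, and let the strip shrink. Dominated convergence applies because $\nu$ is Lipschitz and integrable and $\alpha<2$. The same identity holds for $(f,J)=(U,(0,\infty))$.

### 2.3. A Priori Bounds

**Proposition 2.2.** *All monotone fixed points of $\mathcal T_\theta$, $0\le\theta\le1$, lie in one set $\mathcal B_K$. The constant $K$ depends only on $\alpha$ and on a positive lower bound for $\beta$.*

*Proof.* The layer representation gives

$$V(y)\le\beta^{-1}(x/y)^\gamma V(x)\quad(0<y\le x),\qquad V(x)\ge2^{-\gamma}\frac{U(x)^2}{T^2}V(0),\tag{2.8}$$

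$$|V(x+y)-V(x)|\le C(|y|/x)^\beta V(x)\quad(|y|\le x/4).\tag{2.9}$$

The first inequality follows from (2.4). For the second, keep only the layers $t<U(x)$, and use (2.3) and the monotonicity of $r(t)$. It suffices to prove (2.9) for $P(\cdot,r)$ with $x=1$. There it follows from Hölder continuity if $1/2\le r\le2$, and from $|\partial_xP|\le CP$ otherwise.

*Step 1: $W\le C$.* For $x\ge1$,

$$U(x)\ge\int_{x-1/2}^xG(x-y)F(y)\,dy\ge\frac{U(x)^2}{CV(x/2)},$$

so $W(x)\le C$ by (2.8). Consequently $F\le CV(0)$ for $|x|\ge1$, and

$$\int_{-1}^1F\le U(1)/G(2)\le CV(0).$$

By (2.8) we also have $F\le2F(0)=2W(0)^2V(0)$ everywhere. Since $G\in L^p$ for some $p>2$, Hölder's inequality in $T=\int GF$ gives $W(0)\le C+CW(0)^{2/p}$. Thus $W(0)\le C$ and $F\le CT$.

It follows that $U/T$ has a uniform modulus of continuity. Hence $U\ge T/2$ on an interval $[0,x_*]$ of uniform length. Now (2.8) gives $V(1)\ge V(0)/C$, so $W\le C$ on $[0,1]$ as well.

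*Step 2: $W\le1/2$ outside a uniform interval $[-R,R]$.* Each $W$ tends to zero at infinity. If the claim fails, there are therefore fixed points $U_n$ and points $x_n\to\infty$ with $W_n(x_n)=1/2$. Put

$$h_n=\frac{U_n(x_n+\cdot)}{V_n(x_n)},\qquad f_n=\frac{F_n(x_n+\cdot)}{V_n(x_n)},$$

so that $h_n=G*f_n$. By Step 1 and (2.8), $h_n(y)$ and $f_n(y)$ are bounded where $|x_n+y|\ge x_n/2$. At any fixed point, the remaining region contributes at most

$$Cx_n^{-1-\alpha}\int_0^{x_n/2}(x_n/z)^\gamma\,dz=O(x_n^{-\alpha})$$

to $G*f_n$. By Helly's theorem and (2.9), a subsequence converges pointwise to a bounded nonincreasing $h\ge0$ with $h=G*h^2$ and $h(0)=1/2$.

Necessarily $h(-\infty)=1$. Thus $z=1-h\ge0$ satisfies $z=G*((1+h)z)$, and so $z>0$. For $J=(-L,0)$ we get

$$z(x)\ge\frac32\int_JG(x-y)z(y)\,dy.$$

Divide by $z(x)$, integrate over $J$, and use $z(x)/z(y)+z(y)/z(x)\ge2$. This gives $L\ge\frac32\iint_{J^2}G(x-y)\,dx\,dy$, which is false for large $L$ because $\int G=1$.

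*Step 3: conclusion.* We now have $U\le\frac12G*U+CT\,G*\mathbf 1_{[-R,R]}$. Iteration gives

$$U\le CT\,(A+\tfrac12)^{-1}\mathbf 1_{[-R,R]}\le CT\langle x\rangle^{-1-\alpha},$$

since the kernel of $(A+\frac12)^{-1}$ is a rescaling of $G$. As $U\ge T/2$ on $[0,x_*]$, it follows that $V(0)$ is comparable to $T^2$. Finally, $AU(0)\ge0$ gives $1\le W(0)\le C$. Hence $T$ is bounded above and away from zero. ∎

## 3. Strict Monotonicity of Spikes

**Proposition 3.1.** *If $\gamma\le a^2/5$, then every spike is strict.*

We assume $\gamma\le a^2/5$ throughout this section and put

$$\eta=\frac{\beta\gamma}{a(1+a)},\qquad\Theta=2^\gamma\Big(\frac23+\frac{2\gamma}{a^2(1+a)}\Big).$$

Then $\Theta\le2^{a^2/5}\big(\frac23+\frac2{5(1+a)}\big)$. The right side is log-convex in $a\in[1/2,1]$. Its endpoint values are $\frac{14}{15}2^{1/20}<1$ and $\frac{13}{15}2^{1/5}<1$. Therefore

$$\Theta<1.\tag{3.1}$$

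We will show that a spike which is not strict forces $\Theta\ge1$.

In §§3.1–3.2 the spike is normalized at some $x_0>0$ and $T>1$. The interaction of $Y$ and $Z$ is measured by

$$B=\int_0^1\!\!\int_1^T|H(r,r')|\,dt'\,dt,\qquad I=\int_0^1\!\!\int_1^Tr'H(r',r)\,dt'\,dt.$$

In both integrals $r'<1<r$. We also put

$$b=2^\gamma\beta X^{-\gamma/\beta},\qquad V_*=X+bm.$$

### 3.1. The Outer and Inner Balances

**Lemma 3.2.** *We have $V(1)\ge\overline V\ge2^{-\gamma}V_*$ and $V(1)\ge\beta(X+m)$. Moreover*

$$\omega V_*\le2^\gamma\Big(\frac23+2cV(1)B\Big).$$

*Proof.* By (2.3) and concavity,

$$\int_0^1\!\!\int_0^1P(r,r')\,4tt'\,dt\,dt'=\frac12\int_0^1\!\!\int_0^1(r+r')^\beta\,4tt'\,dt\,dt'\ge2^{-\gamma}\int_0^1r^\beta\,2t\,dt.$$

By (2.4) and Jensen's inequality, the layers $t'>1$ contribute at least

$$\beta m\int_0^1r^{-\gamma}\,2t\,dt\ge\beta mX^{-\gamma/\beta}$$

to $\overline V$. Hence $\overline V\ge2^{-\gamma}V_*$. The two bounds on $V(1)$ follow from monotonicity and (2.4).

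Multiply the equation in (2.5) by $V\nu$ and integrate over $(1,\infty)$. Since $V$ is nonincreasing, (2.7) shows that $\mathcal AZ$ makes a nonnegative contribution. The contribution of $\mathcal AY$ is at least $-cV(1)B$. Thus $\frac13\ge\frac\omega2\overline V-cV(1)B$, which gives the result. ∎

**Lemma 3.3.** *We have $\dfrac1{V_*}\le\omega+\dfrac{2cI}{am}$.*

*Proof.* Let $\delta=(1-a)/2$. By (2.7) with $\phi(x)=x$,

$$\int_0^1x\nu\,\mathcal AY\,dx=\frac c2\int_0^1\!\!\int_0^1\big[(x+y)^{1-\alpha}-|x-y|^{1-\alpha}\big]\nu(x)\nu(y)\,dx\,dy.$$

For $\alpha\ge1$ this is nonpositive, and $\delta=0$. For $\alpha<1$ the bracket equals $(1-\alpha)\int_0^xH(z,y)\,dz$, so the expression equals $\delta\int_0^1Y\mathcal AY$. On $(0,1)$ we have $\mathcal AY=F-\omega U-\mathcal AZ$ and $\mathcal AZ\ge0$. In both cases, therefore,

$$\int_1^Tr\Big(\frac{t^2}{V(r)}-\omega t\Big)dt-cI\le\delta\int_0^1Y(F-\omega U)\,dx.$$

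Since $1/V$ is nondecreasing,

$$\int_0^1YF\,dx\le\int_1^T\frac{(3t^2-2t)\,r}{V(r)}\,dt,\qquad\int_0^1YU\,dx=\int_1^T(2t-1)\,r\,dt.$$

Put $j(t)=at+\delta$ and $\ell(t)=1+a(t-1)$. Then $j\le\ell$, and for $t\ge1$,

$$t^2-\delta(3t^2-2t)-j\ell=\delta(t-1)\big[(2a-1)t+1-a\big]\ge0.$$

Combining these relations gives

$$\int_1^T\frac{r\,j\ell}{V(r)}\,dt\le\omega M+cI,\qquad M:=\int_1^Trj\,dt\ge\frac{am}2.\tag{3.2}$$

We claim that

$$\int_1^TrV(r)\frac j\ell\,dt\le V_*M.\tag{3.3}$$

Given (3.3), the Cauchy–Schwarz inequality shows that the left side of (3.2) is at least $M/V_*$. This proves the lemma.

By (2.4), $V(x)\le X+mx^{-\gamma}$. Put $\rho=V_*\ell-X$. To prove (3.3) it is then enough to show

$$m\int_1^Tr^\beta\frac j\ell\,dt\le E:=\int_1^Tr\rho\,\frac j\ell\,dt.$$

Since $\rho\ge bm\ell$, we have $E\ge abm^2/2$. Also $\rho\ge bm+aX(t-1)$. Hölder's inequality and $j\le\ell$ give

$$\int_1^Tr^\beta\frac j\ell\,dt\le E^\beta\Big(\int_1^\infty\rho^{-\beta/\gamma}dt\Big)^\gamma\le E^\beta\Big(\frac{\gamma\,(bm)^{1-\beta/\gamma}}{(1-2\gamma)\,aX}\Big)^\gamma.$$

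Therefore

$$\Big(\frac mE\int_1^Tr^\beta\frac j\ell\,dt\Big)^{1/\gamma}\le\frac{2\gamma}{a^2(1-2\gamma)}\cdot\frac1{Xb^{\beta/\gamma}}\le\frac{2/3}{2^\beta\beta^{\beta/\gamma}}.$$

The power series of $\log(1-\gamma)$ shows that $\frac\beta\gamma\log\beta\ge-1+\frac\gamma2$. Hence $2^\beta\beta^{\beta/\gamma}\ge2e^{-1-\gamma/5}>2/3$, and (3.3) follows. ∎

### 3.2. The Interaction at a Critical Point

We repeatedly use Chebyshev's integral inequality. For a probability measure on an interval, it states that $\int f\int g\le\int fg$ if $f,g$ are monotone in the same direction. The inequality is reversed if they are monotone in opposite directions.

**Lemma 3.4.** *If $U'(1)=0$, then $cV(1)^2B\le\eta m$ and $cV(1)^2I\le\eta Xm$.*

*Proof.* Define

$$d(r)=\alpha\big[|r-1|^{-1-\alpha}-(r+1)^{-1-\alpha}\big],\qquad e(r)=\frac\beta2\big[|r-1|^{-\gamma}-(r+1)^{-\gamma}\big].$$

Since $\nu\ge0$ is smooth and vanishes at $1$, we have $\nu(y)=O((y-1)^2)$. Applying $\mathcal A$ to the odd function $U'$ gives the convergent integral

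$$(\mathcal AU)'(1)=c\int_0^Td(r)\,dt.\tag{3.4}$$

Similarly, $-V'(1)=\int_0^Te(r)\,2t\,dt$. Let $d_+,d_-$ be the integrals of $d(r)\,dt$ over $(0,1)$ and $(1,T)$ respectively. Let $e_+,e_-$ be the corresponding integrals of $e(r)\,2t\,dt$. Differentiating the equation at $x=1$ gives

$$cV(1)^2=\frac{e_++e_-}{d_++d_-}.\tag{3.5}$$

*Kernel estimates.* For $0<z<1$ put

$$p=(1-z)^{-\alpha}+(1+z)^{-\alpha},\qquad q=\frac{(1-z)^{-\alpha}-(1+z)^{-\alpha}}z.$$

Direct calculation gives $d(z)=\alpha z(p+q)/(1-z^2)$. Comparing power series gives $e(z)\le\beta\gamma z/(1-z^2)$.

If $z=\tanh\varphi$, then $q/p=\tanh(\alpha\varphi)/\tanh\varphi$, which lies between $1$ and $\alpha$. It follows that $e(z)\max\{p,q\}\le\eta\,d(z)$. Taking $z=r$ or $z=1/r$, we obtain

$$e(r)H(r,1)\le\eta\,d(r),\qquad e(r)\frac{|H(1,r)|}r\le\eta\,d(r)\qquad(r<1),\tag{3.6}$$

$$e(r)H(1,r)\le\eta\,r^\beta d(r),\qquad e(r)|H(r,1)|\le\eta\,d(r)\qquad(r>1).\tag{3.7}$$

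Expansion in powers of $r$ or $1/r$ gives the monotonicity we need. On $(0,1)$, the functions $e(r)/r$, $H(r,1)$ and $|H(1,r)|/r$ increase. On $(1,\infty)$, the functions $e$, $d$, $H(1,r)$ and $|H(r,1)|$ decrease. Let $m_1=\int_1^Tr\,dt\le m/2$.

*Outer layers.* For $r'<1<r$ we have $H(r',r)\le H(1,r)$ and $|H(r,r')|\le r'|H(r,1)|$. Chebyshev's inequality for $dt$ on $(0,1)$, together with (3.7), gives

$$e_+B\le m_1\int_0^1e(r)|H(r,1)|\,2t\,dt\le\eta m\,d_+,$$

$$e_+I\le m_1\int_0^1e(r)H(1,r)\,2t\,dt\le\eta m_1\int_0^1r^\beta d(r)\,2t\,dt\le\eta Xm\,d_+.$$

The last step uses Chebyshev's inequality for $2t\,dt$.

*Inner layers.* We also have

$$I\le\int_1^TH(r,1)\,r\,dt,\qquad B\le\int_1^T\frac{|H(1,r)|}r\,r\,dt.$$

Use the probability measure $m_1^{-1}r\,dt$ on $(1,T)$. The function $e(r)/r$ decreases in $t$, so $e_-\le(m/m_1)\int_1^Te(r)\,dt$. A second application of Chebyshev's inequality, together with (3.6), gives

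$$e_-I\le m\int_1^Te(r)H(r,1)\,dt\le\eta m\,d_-,\qquad e_-B\le m\int_1^Te(r)\frac{|H(1,r)|}r\,dt\le\eta m\,d_-.$$

Adding the outer and inner estimates, and using (3.5) and $X\ge1$, proves the lemma. ∎

### 3.3. Proof of Proposition 3.1

Suppose first that $U''(0)=0$. Write the equation in the form (2.5) with $U(0)=1$, and put $X=V(0)$. The proof of Lemma 3.2, applied on $(0,\infty)$ with no inner layers, gives $\omega X\le\frac232^\gamma$.

Since $\nu(y)=O(y^3)$, we have

$$(\mathcal AU)''(0)=2\alpha(1+\alpha)c\int_0^1r^{-2-\alpha}dt,\qquad-V''(0)=\beta\gamma\int_0^1r^{\beta-2}\,2t\,dt.\tag{3.8}$$

The equation gives $X^2(\mathcal AU)''(0)=-V''(0)$. By Chebyshev's inequality,

$$\int_0^1r^{\beta-2}\,2t\,dt\int_0^1r^{-\alpha}dt\le2X\int_0^1r^{-2}dt\int_0^1r^{-\alpha}dt\le2X\int_0^1r^{-2-\alpha}dt.$$

Hence $X\mathcal AU(0)=2cX\int_0^1r^{-\alpha}dt\le2\eta$. The equation at the origin now yields

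$$1=\omega X+X\mathcal AU(0)\le\tfrac232^\gamma+2\eta\le\Theta,$$

contradicting (3.1). Thus $U''(0)<0$.

Suppose next that $U'(x_0)=0$ for some $x_0>0$, and normalize at $x_0$. Then $T>1$, because $U''(0)<0$. Lemmas 3.2–3.4 give

$$1\le\omega V_*+\frac{2cIV_*}{am}\le2^\gamma\Big(\frac23+\frac{2\eta m}{V(1)}+\frac{2\eta X}{aV(1)}\Big)\le2^\gamma\Big(\frac23+\frac{2\eta}{a\beta}\Big)=\Theta.$$

This again contradicts (3.1). ∎

## 4. Proof of the Existence Results

### 4.1. The Core Problem

By [3], the only fixed point of $\mathcal T_0$ is $U_*=w/\int w^2$. It is strict. Indeed, otherwise (3.4) or (3.8) would give a positive derivative of $Aw$ at a point where the same derivative of $w^2-w$ vanishes.

It is also nondegenerate, by the argument of [6, §6.1]. If $\phi=\mathcal T_0'(U_*)\phi$, then

$$(A+1-2w)\phi=-kw^2,\qquad k=\frac{2\int w\phi}{\int w^2}.$$

Since $(A+1-2w)w=-w^2$ and $\phi$ is even, we get $\phi=kw$. Then $k=2k$, so $\phi=0$. Thus $U_*$ has Leray–Schauder index $\pm1$.

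Let $\Sigma$ be the set of pairs $(\theta,U)$ for which $U$ is a monotone fixed point of $\mathcal T_\theta$. It is compact by Proposition 2.2.

The strict elements of $\Sigma$ form a relatively open subset of the set of *all* fixed points. To see this, let fixed points $(\theta_n,U_n)$ converge to a strict one. By Lemma 2.1, there is an $R$ such that $U_n'<0$ on $[R,\infty)$ for large $n$. The same lemma gives convergence in $C^2([-R,R])$, so $U_n$ is strict for large $n$.

Choose $\theta_1>0$ so that all elements of $\Sigma$ with $\theta\le\theta_1$ are strict. Compactness and openness show that this is possible for all supercritical $s_1,s_2$. Under (1.4), Proposition 3.1 allows $\theta_1=1$.

Let $\mathcal O$ be a small neighbourhood of this part of $\Sigma$ in $[0,\theta_1]\times\mathcal X$. Its closure lies in some $[0,\theta_1]\times\mathcal B_K$ and contains no other fixed points. By homotopy invariance, its slices satisfy

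$$\deg(\mathrm{Id}-\mathcal T_\theta,\mathcal O_\theta,0)=\pm1,\qquad0\le\theta\le\theta_1.\tag{4.1}$$

*Proof of Theorem 1.1.* Take $\theta_1=1$. By (4.1) and the Leray–Schauder continuation theorem [11], $\Sigma$ contains a compact connected set meeting both $\theta=0$ and $\theta=1$. The scaling (2.2) turns it into the set in part 1.

Part 2 follows from Proposition 3.1, Lemma 2.1 and the integral formula for $V$.

For part 3, Proposition 2.2 places all monotone fixed points with $\gamma\le1/5$ in one set $\mathcal B_K$. As $\gamma\to0$, $\mathcal T_1\to\mathcal T_0$ uniformly on $\mathcal B_K$. By compactness, the monotone fixed points of $\mathcal T_1$ converge to $U_*$. Their inhibitors converge locally uniformly to $1/\int w^2$. Undoing the scaling by $1/\mathfrak a$ gives the claim. ∎

### 4.2. Periodic $N$-Spike Solutions

*Proof of Theorem 1.3.* Put $\theta=1/(1+\kappa)$. Under either hypothesis we may assume $\theta\le\theta_1$. Let

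$$L=\frac2{N\varepsilon},\qquad J=[-L/2,L/2],\qquad\sigma=\frac{\varepsilon^\beta}D.$$

After the rescaling in the theorem, we need an $L$-periodic solution of

$$Au+u=u^2/v,\qquad(-\Delta)^{s_2}v+\sigma v=u^2.\tag{4.2}$$

Let $\Gamma_\varepsilon$ be the periodic Green's function of the second equation. Here $\sigma^{1/\beta}L$ is bounded and $1/(\sigma L)\to\mathfrak a\kappa$. By (A.2), for $0<|y|\le3L/4$,

$$C^{-1}|y|^{-\gamma}\le\Gamma_\varepsilon(y)\le C(1+|y|^{-\gamma}),\qquad\frac\theta{\mathfrak a}\Gamma_\varepsilon(y)\to1-\theta+\theta|y|^{-\gamma}\ \text{ pointwise}.\tag{4.3}$$

Fix an even continuous function $\zeta$ that equals $1$ on $[-1/2,1/2]$ and vanishes outside $[-3/4,3/4]$. For $U\in\mathcal B_K$ define

$$V^\varepsilon(x)=\frac\theta{\mathfrak a}\int_J\Gamma_\varepsilon(x-y)U(y)^2dy,\qquad F^\varepsilon=\mathbf 1_J\frac{U^2}{V^\varepsilon},$$

$$\mathcal T^\varepsilon U(x)=\zeta(x/L)\sum_{n\in\mathbb Z}(G*F^\varepsilon)(x-nL).$$

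This is a continuous compact map into $\mathcal X$. Given a fixed point, extend $U|_J$ periodically. Multiplying this extension and $V^\varepsilon$ by $\theta/\mathfrak a$ gives a positive even solution of (4.2).

By (4.3), $V^\varepsilon\to V_\theta[U]$ locally uniformly and $F^\varepsilon\le C\langle x\rangle^{-1-\beta}$, both uniformly on $\mathcal B_K$. By Lemma A.1, the term $n=0$ converges to $\mathcal T_\theta U$ in $\mathcal X$, and the other terms have total norm $O(L^{-\min\{\alpha,\beta\}})$. Hence $\mathcal T^\varepsilon\to\mathcal T_\theta$ uniformly on $\mathcal B_K$.

By (4.1), $\mathcal T^\varepsilon$ has a fixed point in $\mathcal O_\theta$ for all small $\varepsilon$. By compactness, its distance from the set of monotone fixed points of $\mathcal T_\theta$ tends to zero. These correspond by (2.2) to the spikes with $\mu=\kappa S$, and both stated limits follow. ∎

## 5. Nonexistence for Small $s_2$

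*Proof of Theorem 1.2.* Let $\beta\le1/10$, and suppose that there is a spike with $\mu=0$. Normalize it at a point where $x^{1/3}U(x)$ attains its maximum on $(0,\infty)$. Then $U(x)\le x^{-1/3}$ for all $x>0$. With $z=t^2$, this gives

$$1\le r^\beta\le z^{-3/20}\quad(0<z<1),\qquad0\le X-1\le\frac3{17},\qquad0\le m\le2.\tag{5.1}$$

Put $\Lambda=2^{-\alpha}\mathcal AZ(0)=2^{1-\alpha}c\int_0^1r^{-\alpha}dt$. We derive incompatible lower and upper bounds for $\omega+\Lambda$.

*Step 1: the lower bound.* Multiply the equation by $\nu$ and integrate over $(1,\infty)$, where $\mathcal AY\le0$. By (2.7) and convexity,

$$\int_0^1\frac{t^2}{V(r)}\,dt\le\frac\omega2+c\int_0^1\!\!\int_0^1(r+r')^{-\alpha}dt\,dt'\le\frac{\omega+\Lambda}2.$$

The Cauchy–Schwarz inequality applied to $\int_0^1t^{3/2}dt=2/5$ then gives $(\omega+\Lambda)\overline V\ge16/25$.

By (2.3) and (5.1), the outer layers contribute to $2^\gamma\overline V$ at most

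$$\iint\max\{r,r'\}^\beta\,dz\,dz'=\int_0^12(1-z)r^\beta dz\le X+\int_0^{1/2}(1-2z)(z^{-3/20}-1)\,dz.$$

The last integral equals $\frac{400}{629}2^{-17/20}-\frac14<0.103$.

The inner layers contribute to $\overline V$ at most their potential at $x=1$, namely

$$\frac\beta2\int_0^1(U^2-1)\big[(1-x)^{-\gamma}+(1+x)^{-\gamma}\big]dx\le\beta\int_0^1\frac{U^2-1}{1-x^2}\,dx\le\beta\Big(m+\frac23(1-\log2)\Big).$$

Here we used $U^2-1\le x^{-2/3}-1\le\frac23(1-x)/x$. Since $2^\gamma\beta\le0.187$, we conclude that

$$2^\beta(\omega+\Lambda)\,Q\ge1.28,\qquad Q:=X+0.142+0.187\,m.\tag{5.2}$$

*Step 2: the upper bound.* Multiply the equation by $V$ and integrate over $(0,1)$. There $\mathcal AZ\ge\mathcal AZ(0)\ge\sqrt2\,\Lambda$.

Since $Y$ is even and nonincreasing on $[0,\infty)$, we have $\int_0^x\mathcal AY\ge0$ for $0<x\le1$. Indeed, this integral is a positive multiple of

$$\int_{|y|<x}\int_{|y'|>x}\frac{Y(y)-Y(y')}{|y-y'|^{1+\alpha}}\,dy'\,dy.$$

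As $V$ is nonincreasing, it follows that $\int_0^1V\mathcal AY\ge0$. Therefore

$$1+m\ge\omega\int_0^1UV\,dx+\sqrt2\,\Lambda\int_0^1V\,dx.\tag{5.3}$$

Let $c_\beta=2^\beta/(1+\beta)$ and $\xi(x)=(1+\beta)x^\beta$. The function $\int_0^xP(y,r)\,dy$ is symmetric in $x$ and $r$. It equals $c_\beta r^{1+\beta}$ at $x=r$, so by monotonicity of $P$ it is at least $c_\beta r^\beta\min\{x,r\}$. Summing over layers gives

$$\int_0^1V\ge c_\beta(X+m),\qquad\int_0^xV\ge c_\beta\int_0^x\big[X+\xi(U^2-1)\big]\quad(0<x\le1).$$

Since $U$ is nonincreasing, the second inequality remains valid with the weight $U$. Chebyshev's inequality gives $\int_0^1\xi U\le\int_0^1U$. Hölder's inequality gives

$$\int_0^1\xi U^3\ge(1+\beta)\sqrt{1-2\beta}\,(1+m)^{3/2}.$$

Hence

$$\int_0^1UV\ge c_\beta\Big[(1+\beta)\sqrt{1-2\beta}\,(1+m)^{3/2}+X-1\Big].$$

Substituting in (5.3) and using $\beta\le1/10$, we find

$$1.28\ge2^\beta(\omega Q_1+\Lambda Q_2),\qquad Q_1=1.144\sqrt{1+m}+\frac{X-1}{1+m},\qquad Q_2=1.645\,\frac{X+m}{1+m}.\tag{5.4}$$

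*Step 3: comparison.* For $0\le m\le2$ we have $\sqrt{1+m}\ge1+0.36m$. Together with (5.1), this gives

$$Q_1\ge X+0.144+\Big(0.41-\frac3{17}\Big)m>Q,$$

$$Q_2-Q\ge1.645\Big(1+\frac{X-1}3\Big)-X-0.516\ge0.129-0.452\cdot\frac3{17}>0.$$

Thus (5.2) and (5.4) contradict each other. This proves the first assertion.

For the second assertion, let $\mu=0$ and let $W=U/V$ be nonincreasing on $[0,\infty)$. Homogeneity of the Riesz kernel and integration by parts give

$$\frac{1+\beta}4\int_{\mathbb R}U^2V=-\int_{\mathbb R}xU'UV=\frac13\int_{\mathbb R}U^3\Big(\frac xW\Big)'>\frac13\int_{\mathbb R}U^2V.$$

The inequality is strict because $W>0$ tends to zero. Hence $\beta>1/3$. ∎

## 6. Discussion

We have constructed the monotone ground state of the core problem, together with a branch joining it to $S=0$, in the explicit range (1.4). We have also shown that no monotone ground state exists for $s_2\le1/20$. In that range the formal theory of [6] for $D=O(1)$ cannot be based on a monotone profile. This does not conflict with the computations plotted in [6], which concern $s_2\ge0.2$.

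The a priori bounds of §2.3 hold throughout the supercritical regime. The argument of §4.1 therefore gives an alternative for every pair of orders: either a ground state spike exists, or some spike is not strict. For $s_2\le1/20$ the second case occurs. Whether this flattening marks the onset of spike splitting is not settled here.

Several questions remain open. We do not expect either threshold to be sharp, and existence is undecided between them. Theorem 1.2 does not exclude nonmonotone solutions with $\mu=0$. Finally, the degree argument gives neither uniqueness nor linear stability, so we have not extended the stability theorem of [6] or shown that $\mu$ is a single-valued function of $S$.

## Appendix A. The Fractional Green's Functions

For $0<\alpha<2$, the kernel with Fourier transform $(1+|k|^\alpha)^{-1}$ is the Linnik density [10]

$$G(x)=\frac{\sin(\pi\alpha/2)}\pi\int_0^\infty\frac{t^\alpha e^{-t|x|}}{1+2t^\alpha\cos(\pi\alpha/2)+t^{2\alpha}}\,dt.\tag{A.1}$$

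It is positive, even and decreasing on $(0,\infty)$, with $\int G=1$. By Watson's lemma, $G(x)=O(x^{-1-\alpha})$ and $G'(x)\sim-g_0x^{-2-\alpha}$ as $x\to+\infty$, with $g_0>0$. If $\alpha>1/2$, the Hausdorff–Young inequality gives $G\in L^p$ for some $p>2$.

**Lemma A.1.** *Let $|f|\le\langle x\rangle^{-\lambda}$ with $\lambda>0$. Then $|G*f|\le C\langle x\rangle^{-\min\{\lambda,1+\alpha\}}$. If $f$ is odd, $1+\alpha$ may be replaced by $2+\alpha$. If $f$ is odd and $\lambda>2+\alpha$, then*

$$x^{2+\alpha}(G*f)(x)\to g_0\int_{\mathbb R}yf(y)\,dy\quad\text{as }x\to+\infty,$$

*uniformly in $f$.*

*Proof.* For large $x$, the region $|y|>x/2$ contributes $O(x^{-\lambda})$ to $\int G(x-y)f(y)\,dy$. On $|y|\le x/2$ we have $G(x-y)\le Cx^{-1-\alpha}$, which gives the first claim.

If $f$ is odd, we may replace $G(x-y)$ on this region by $G(x-y)-G(x)$. After multiplication by $x^{2+\alpha}$, this difference is bounded by $C|y|$ and converges to $g_0y$. The other claims follow. ∎

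Now let $g_\sigma$ be the kernel of $((-\Delta)^{s_2}+\sigma)^{-1}$ on $\mathbb R$. Scaling (A.1), with $\beta$ in place of $\alpha$, gives

$$g_\sigma(y)=|y|^{-\gamma}\psi(\sigma^{1/\beta}|y|).$$

Here $\psi$ is continuous on $[0,\infty)$ and $0<\psi\le\psi(0)=\mathfrak a$.

The $L$-periodic Green's function is $\sum_ng_\sigma(y+nL)$. The function $g_\sigma$ decreases on $(0,\infty)$ and has integral $1/\sigma$ over $\mathbb R$. Comparing the terms $n\ne0$ with this integral gives

$$\sum_{n\in\mathbb Z}g_\sigma(y+nL)=g_\sigma(y)+\frac1{\sigma L}+O(L^{-\gamma}),\qquad0<|y|\le\frac{3L}4,\tag{A.2}$$

uniformly in $\sigma>0$. The sum is also at least $g_\sigma(y)$, since all its terms are positive. These statements hold for every $0<s_2<1/2$.
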